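\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Unif}{Uniformization theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}

\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Contracting thin discs along concentric circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Papasoglu's theorem that the boundary of a Riemannian
2-disc of boundary length $L$, diameter $d$ and area $A$ contracts through based
loops of length at most $L+2d+1000\sqrt A$. The only result we quote is the
uniformization theorem. The proof gives the stronger bound $L+2r+200\sqrt A$,
where $r\leq d$ is the inradius.
\end{abstract}

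\maketitle

\section{Introduction}

How long must the loops become when the boundary of a Riemannian 2-disc is
contracted to a point? Gromov \cite{Gr} asked if a constant multiple of $L+d$
always suffices, where $L$ is the length of the boundary and $d$ is the diameter.
Frankel and Katz \cite{FK} found that no function of $L$ and $d$ suffices, and
proposed the area $A$ as a third parameter.

Liokumovich, Nabutovsky and Rotman \cite{LNR} obtained several bounds in these
three parameters, among them $2L+2d+686\sqrt A$. Papasoglu \cite{Pa} then proved
the bound $L+2d+1000\sqrt A$. He argues by induction on $L$: Besicovitch's lemma
yields a shortcut for the boundary, and the bound of \cite{LNR} is used to move
the boundary onto the shortcut. That bound is itself the outcome of a long
argument \cite[Sections 2--5]{LNR}, comprising a reduction to discs with short
boundary, subdivision theorems for spheres and discs, and an induction on area
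with repeated Besicovitch cuts. We know of no other proof.

Here we prove Papasoglu's theorem directly, without any of these results. We pass
to conformal coordinates and cut the disc along concentric circles of total
length $O(\sqrt A)$. This reduces the area of the pieces by a fixed factor. The
length of the boundary plays no part in the induction, so its coefficient is $1$
from the start.

Several ideas are borrowed. The induction on area, the slicing of a long annulus
into short ones, and the trade between the distance to an inner disc and the depth
of that disc come from \cite{LNR}. The innermost circle is chosen as in
Liokumovich's construction of sweepouts by 1-cycles \cite[Section 7]{Li} and in
Har-Peled's proof of the planar separator theorem \cite{HP}. Averaging over
translates of a grid is taken from Guth \cite{Gu}, and averaging over equally
spaced levels is familiar from Baker \cite{Ba}. What we add is the family of
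circles in Lemma \ref{circles} and the recursion \eqref{step} that it feeds.

\section{Contracting discs along circles}

Riemannian discs are compact and smooth up to the boundary. Paths are piecewise
smooth, and $\bar\alpha$ is the reverse of a path $\alpha$. We use the following
classical fact (see for example \cite{HM}).

\begin{Unif}
Every Riemannian 2-disc is isometric to the closed unit disc $D\subset\mathbb C$
with a metric $\lambda\,|dz|$, where $\lambda$ is smooth and positive on $D$.
\end{Unif}

We fix such a model. The length $|\gamma|$, the distance $\dist$ and $\Area$ refer
to the Riemannian metric of $D$. Segments, circles and radii are Euclidean.

A \emph{graph} is a finite union of segments and circular arcs. A \emph{region} is
an open subset $U$ of $\mathbb C$, contained in $D$, such that the frontier
$\partial U$ is a graph and $\mathbb C\setminus U$ is connected. Thus $U$ has
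finitely many components, and each is a simply connected region. A connected
region has a \emph{boundary loop}, which goes once around it and runs twice along
any edge that has the region on both sides.

\begin{Def}
Let $U$ be a connected region with boundary loop $\beta$. As in \cite{LNR}, its
\emph{excess} $\exc(U)$ is the infimum of the numbers $c\geq0$ such that, for every
choice of base point on $\beta$, there is a based contraction of $\beta$ in $D$
through loops of length at most $|\beta|+c$. The excess of an arbitrary region is
the largest excess of a component. The \emph{inradius} of a region is
$r(U)=\sup_{z\in U}\dist(z,\partial U)$. Both are $0$ for the empty region.
\end{Def}

If $V\subset U$ are nonempty regions, every path from $V$ to $\partial U$ meets
$\partial V$. Hence
\begin{equation}\label{inradius}
r(V)\leq r(U)-\dist(\partial V,\partial U)\leq r(U).
\end{equation}

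We need two simple properties of the excess.

\begin{Lem}\label{cut}
Let $U$ be a region and $\Gamma$ a graph such that
$\Gamma\cup(\mathbb C\setminus U)$ is connected. Then $U\setminus\Gamma$ is a
region and
$$\exc(U)\leq \exc(U\setminus\Gamma)+2|\Gamma\cap U|.$$
\end{Lem}

\begin{proof}
The first assertion is immediate. Subdivide $\Gamma\cup\partial U$ into edges. By
connectedness we can remove the edges of $\Gamma$ from $U$ one at a time, so that
each starts on the frontier of what remains. We may therefore assume that $U$ is
connected and that $\Gamma$ is one edge $\alpha$ running into $U$ from
$\partial U$. Fix a base point on the boundary loop $\beta$ of $U$.

If $\alpha$ ends inside $U$, the boundary loop of $U\setminus\alpha$ is $\beta$ with
$\alpha\bar\alpha$ inserted. We grow this spike and then contract the resulting
loop.

If $\alpha$ ends on $\partial U$, then for a suitable orientation of $\alpha$ we
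have $\beta=p\,l\,q$, where the two components of $U\setminus\alpha$ have boundary
loops $l\bar\alpha$ and $p\,\alpha\,q$. We grow the spike $\bar\alpha\alpha$ and
contract these two loops in turn:
$$p\,l\,q\ \longrightarrow\ p\,(l\bar\alpha)\,\alpha\,q\ \longrightarrow\
p\,\alpha\,q\ \longrightarrow\ \text{point}.$$
In both cases the lengths can be kept below
$|\beta|+2|\alpha|+\exc(U\setminus\alpha)+\epsilon$, for any $\epsilon>0$.
\end{proof}

\begin{Lem}\label{small}
There is a constant $K>0$, depending on $D$, such that $\exc(U)\leq K\Area(U)$ for
every region $U$.
\end{Lem}

\begin{proof}
Choose $\eta>0$ so that $\log\lambda$ is $\frac1{2\eta}$-Lipschitz for the
Euclidean metric. Suppose that a loop $\gamma$ in $D$ stays within Euclidean
distance $2\eta$ of its base point $x$. The loops $\gamma_t=x+(1-t)(\gamma-x)$,
$t\in[0,1]$, lie in $D$ and satisfy $|\gamma_t|\leq(1-t)e^t|\gamma|\leq|\gamma|$.
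So a region contained in a square of side $\eta$ has excess $0$.

Let $\Gamma$ be a large square grid of mesh $\eta$; then $\exc(U\setminus\Gamma)=0$.
The mean of $|\Gamma\cap U|$ over the translates of the grid is
$\frac2\eta\int_U\lambda$, which is at most $\frac{2}{\eta\min\lambda}\Area(U)$.
Apply Lemma \ref{cut} to a translate that does not exceed the mean.
\end{proof}

Since $r\leq d$, the next theorem contains the main theorem of \cite{Pa}.

\begin{Thm}\label{main}
Let $D$ be a Riemannian 2-disc of boundary length $L$ and area $A$, and let
$r=\max_{z\in D}\dist(z,\partial D)$. For every $x\in\partial D$ the loop
$\partial D$ can be contracted to $x$ through loops $\gamma_t$ based at $x$ with
$$|\gamma_t|\leq L+2r+200\sqrt A .$$
\end{Thm}

\begin{proof}
We show that every region $U$ satisfies
\begin{equation}\label{claim}
\exc(U)\leq 2r(U)+192\sqrt{\Area(U)} .
\end{equation}
The theorem follows by taking $U$ to be the interior of $D$.

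By Lemma \ref{small}, \eqref{claim} holds when $\Area(U)\leq(192/K)^2$. So, by
induction, it suffices to prove \eqref{claim} for a connected region $U$, assuming
it for all regions of area at most $\frac78\Area(U)$. Rescale the metric so that
$\Area(U)=1$. As $192\sqrt{7/8}<180$, the inductive hypothesis gives
\begin{equation}\label{hyp}
\exc(V)\leq 2r(V)+180\quad\text{for every region $V$ with }\Area(V)\leq\tfrac78 .
\end{equation}

\begin{Lem}\label{circles}
There are concentric open round discs $B_0\subset\dots\subset B_n$, of increasing
radii and with $U\subset B_n$, such that the circles $C_j=\partial B_j$ and the
regions $U_j=U\cap B_j$ have the following properties:
\begin{enumerate}
\item[(a)] $\frac18\leq\Area(U_0)\leq\frac78$;
\item[(b)] $\sum_{j<n}|C_j\cap U|\leq 5$;
\item[(c)] if $C_j\subset U$, then $\dist(C_j,\partial U_{j+1})\leq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
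The maximum of $\Area(U\cap B)$ over round discs $B$ of radius $s$ varies
continuously from $0$ to $1$ as $s$ grows. Fix $s$ for which it equals $\frac18$,
and take polar coordinates $(\rho,\theta)$ about the centre of a maximizing disc.
All the $B_j$ will have this centre. Seven closed discs of radius $s$ cover a disc
of radius $2s$, so (a) holds for any radius $\rho_0\in[s,2s]$.

Let $\mu$ equal $\lambda$ on $U$ and $0$ elsewhere. The part in $U$ of the circle
of radius $\rho$ has length $\ell(\rho)=\int_0^{2\pi}\mu\rho\,d\theta$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_0^\infty\frac{\ell(\rho)^2}{2\pi\rho}\,d\rho\leq
\int_0^\infty\!\!\int_0^{2\pi}\mu^2\rho\,d\theta\,d\rho=1 .
\end{equation}
Since $16\log2>2\pi$, we can choose $\rho_0\in[s,2s]$ with $\ell(\rho_0)\leq4$.

Let $R$ be the supremum of $\rho$ on $U$. By (a) we have $R>\rho_0$, and $\ell>0$
on $(\rho_0,R)$ because $U$ is open and connected. Thus
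$$u(\rho)=\int_{\rho_0}^{\rho}\frac{\ell(\sigma)}{2\pi\sigma}\,d\sigma
=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\rho_0}^{\rho}\mu(\sigma,\theta)\,
d\sigma\,d\theta$$
is strictly increasing on $[\rho_0,R]$. For $\xi\in(0,1)$ let
$\rho_1<\dots<\rho_{n-1}$ be the points of $(\rho_0,R)$, if any, at which
$u\in\xi+\mathbb Z$, and put $\rho_n=R$. By \eqref{CS},
$$\int_0^1\sum_{0<j<n}\ell(\rho_j)\,d\xi
=\int_{\rho_0}^R\ell(\rho)\,u'(\rho)\,d\rho\leq1 .$$
Fix $\xi$ for which the sum is at most $1$, and let $B_j$ have radius $\rho_j$.
Then (b) holds.

Finally $u(\rho_{j+1})-u(\rho_j)\leq1$, so some radial segment from $C_j$ to
$C_{j+1}$ has length at most $1$ inside $U$. Following this segment until it first
leaves $U_{j+1}$ gives (c).
\end{proof}

We return to the theorem. Put $f_j=\exc(U_j)-2r(U_j)$. We claim that for $j<n$
\begin{equation}\label{step}
f_{j+1}\leq 2|C_j\cap U|+\max\{f_j,\,182\}.
\end{equation}

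Fix $\epsilon>0$. If $C_j\not\subset U$, put $\delta=0$ and $\Gamma=C_j$. If
$C_j\subset U$, then $U_j=B_j$ because $\mathbb C\setminus U$ is connected. In this
case put $\delta=\dist(C_j,\partial U_{j+1})\leq1$, and let $\Gamma$ be the union of
$C_j$ with a polygonal arc in $D\setminus B_j$, of length less than
$\delta+\epsilon$, from $C_j$ to $\partial U_{j+1}$.

In either case $\Gamma$ is connected and meets the complement of $U_{j+1}$. Hence
Lemma \ref{cut} applies. The region $U_{j+1}\setminus\Gamma$ is the disjoint union
of $U_j$ and a region $P$ lying outside $B_j$, so
$$\exc(U_{j+1})\leq 2|C_j\cap U|+2\delta+2\epsilon+\max\{\exc(U_j),\exc(P)\}.$$
The inner piece has lost inradius: $r(U_j)\leq r(U_{j+1})-\delta$ by
\eqref{inradius}. Therefore
$$\exc(U_j)+2\delta\leq 2r(U_{j+1})+f_j .$$
The outer piece has lost area: it misses $U_0$, so $\Area(P)\leq\frac78$ by (a).
By \eqref{hyp} and \eqref{inradius},
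$$\exc(P)+2\delta\leq 2r(U_{j+1})+182 .$$
Combining the last three displays and letting $\epsilon\to0$ proves \eqref{step}.

Now $f_0\leq180$ by (a) and \eqref{hyp}. So \eqref{step} and (b) give
$f_n\leq182+2\cdot5=192$. Since $U_n=U$, this is \eqref{claim}.
\end{proof}

\section{Discussion}

The proof shows where each term of the bound comes from. The boundary of a piece
is paid for once, in the definition of the excess. The circles are paid for by the
drop in area, and they give the term $\sqrt A$. The arcs joining successive circles
may have total length much larger than $\sqrt A$. But each of them lowers the
inradius of the part still to be contracted by as much as its own length, up to
$\epsilon$, and this gives the term $2r$.

By \cite[Theorem AA]{LNR}, when $\sqrt A/d$ is small there are discs of area at
most $A$ and diameter at most $d$ whose excess is greater than $2d+0.0825\sqrt A$.
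So the coefficient of $r$ in Theorem \ref{main} cannot be lowered, and $\sqrt A$
has the right order. We have not tried to optimize its coefficient.

\begin{Qu}
What is the least $C$ such that every Riemannian 2-disc has excess at most
$2r+C\sqrt A$? The result just quoted and \eqref{claim} give
$0.0825\leq C\leq192$.
\end{Qu}

\end{document}
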